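\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\mass}{\operatorname{mass}}
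\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sharp growth of Witten spinors on nonspin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the sharp rate at which the Witten spinors of Degeratu and Stern
blow up along the codimension two set removed from a nonspin manifold. For a
generic metric in dimension at least five, no choice of that set or of the
spinor lowers the rate. The reason is local: a generic metric in these
dimensions has no branched $\IZ_2$-harmonic spinor on any open set.
\end{abstract}

\section{Introduction}

On an asymptotically flat spin manifold, Witten's formula expresses the mass
as the energy of a harmonic spinor. An oriented nonspin manifold becomes spin
once a suitable set $V$ of codimension two is removed, and Degeratu and
Stern~\cite{DS} investigated how much of Witten's argument survives on the
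complement. They constructed the harmonic spinor and bounded its growth near
$V$. Their bound misses what the argument needs by an arbitrarily small power
of a logarithm.

Here we improve their estimate on every stratum of $V$, and we prove a
matching lower bound along the codimension two stratum for generic metrics. In
dimension at least five the lower bound holds for all choices of $V$ at once,
so the gap cannot be closed by adapting $V$ to the metric.

\subsection{Witten spinors and the positive mass theorem}

Let $(M^n,g)$ be connected, oriented, complete and asymptotically flat of
order $\tau>\frac{n-2}{2}$. Thus outside a compact set $M$ consists of
finitely many ends $M_l$, each identified with the exterior of a ball in
$\IR^n$, on which $\p^k(g_{ij}-\delta_{ij})=O(|x|^{-\tau-k})$ for $k\le2$. Let
$\rho\ge1$ be a smooth function equal to $|x|$ near infinity. When the scalar
curvature $R$ is integrable, each end has a mass~\cite{Ba},
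\[
 \mass(M_l,g)=\frac1{c(n)}\lim_{T\to\infty}\int_{|x|=T}
 (\p_ig_{ij}-\p_jg_{ii})\frac{x^j}{|x|},
\]
with $c(n)>0$ a normalizing constant. The positive mass theorem says that
$R\ge0$ forces this number to be nonnegative. It is due to Schoen and
Yau~\cite{SY1} in low dimensions and to Witten~\cite{Wi,PT} for spin
manifolds. Higher dimensional nonspin manifolds have been treated with minimal
hypersurfaces in~\cite{Lo,SY2,BHHSZ}, and Brendle and Wang~\cite{BrW} recently
gave a proof in all dimensions. These proofs do not decide whether Witten's
spinor and his formula have nonspin counterparts.

From now on $M$ is nonspin, so $n\ge4$. In~\cite[\S2]{DS} a compact set $V$ is
obtained from the locus where $n-1$ generic vector fields are linearly
dependent. It has smooth strata $V^{k_b}$ of codimension $k_b=b(b-1)$, $b\ge2$,
and $M\setminus V$ has a spin structure that extends over no point of $V^2$.
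Note that $V^2\ne\emptyset$, since a surface on which $w_2(M)\ne0$ can be moved
off the other strata. We write $r_b$ for the distance to $V^{k_b}$ and
$r=r_2$, and we take $\rho=1$ near $V$. Let $D$ be the Dirac operator, and let
$H^1_\rho(M\setminus V)$ be the completion of the compactly supported smooth
spinors in the norm $\|\nabla u\|+\|u/\rho\|$.

Let $\psi_0$ be a smooth spinor that vanishes near $V$ and is constant near
infinity on each end. A \emph{Witten spinor} asymptotic to $\psi_0$ is a
solution of $D\psi=0$ on $M\setminus V$ such that $(\psi-\psi_0)/\rho\in L^2$
and $\nabla(\psi-\psi_0)$ is square integrable on the ends. For $R\ge0$,
Theorems A and B of~\cite{DS} provide a Witten spinor with
\begin{equation}\label{eq:DS}
 \frac{\psi}{r^{1/2}\ln^{1/2+a}(1/r)}\in L^2,\qquad
 \frac{\psi}{r_b^{(k_b-2)/2}\ln^{1/2+a}(1/r_b)}\in L^2\quad(b>2)
\end{equation}
for all $a>0$, locally along $V^2$ and $V^{k_b}$ respectively. Theorem C
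of~\cite{DS} shows that Witten's proof goes through provided that, locally
along $V^2$,
\begin{equation}\label{eq:wish}
 \frac{\psi}{r^{1/2}\ln^{1/2}(1/r)}\in L^2 .
\end{equation}

\subsection{Main results}

The first theorem replaces~\eqref{eq:DS} by an expansion along $V^2$ and gains
a power of the distance along the other strata.

\begin{theoremA}
Suppose that $D$ is injective on $H^1_\rho(M\setminus V)$, as it is when
$R\ge0$. For every $\psi_0$ there is a Witten spinor $\psi$ asymptotic to
$\psi_0$ with the following properties.
\begin{enumerate}
\item Near each point of $V^2$, in Fermi coordinates
 $(y,z)\in\IR^{n-2}\times\IC$,
 \[
  \psi=z^{-1/2}a(y)+\bar z^{-1/2}b(y)+O(1)
 \]
 with $a$ and $b$ smooth. In particular $|\psi|\le Cr^{-1/2}$.
\item Near each point of $V^{k_b}$ with $b>2$, we have
 $\psi/r_b^{(k_b-2)/2+\beta}\in L^2$ for some $\beta>0$.
\end{enumerate}
The Witten spinors constructed in~\cite{DS} also satisfy (1) and (2).
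\end{theoremA}

For these spinors,~\eqref{eq:wish} means that $a$ and $b$ vanish identically.
One may hope to arrange this by moving $V$, or by using the infinite
dimensional freedom in the choice of $\psi$ found in~\cite[Theorem D]{DS}. Our
principal result excludes both possibilities.

Spinors up to sign make sense on any oriented Riemannian manifold.
Following~\cite{Tau,LPZ}, a \emph{$\IZ_2$-harmonic spinor} is a two-valued
spinor $\pm\psi$ of class $H^1_{\rm loc}$ with $D\psi=0$ almost everywhere.
Its \emph{branch set} $\sB$ is the closed set of points near which it has no
continuous single-valued lift. No regularity of $\sB$ is assumed.

Fix the charts at infinity and $\tau\in(\frac{n-2}2,n-2)$. Let $\sM$ be the
space of smooth metrics on $M$ that are asymptotically flat of order $\tau$ and
have $R\in L^1$. Convergence in $\sM$ means convergence in
$C^\infty_{\rm loc}$, in the weighted $C^2$-norm of order $\tau$, and of $R$
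in $L^1$. Let $\sM^+$ be the closed subset where $R\ge0$. Both spaces are
completely metrizable, so their residual subsets are dense.

\begin{theoremB}
Let $X$ be an oriented manifold of dimension $n\ge5$. Let $\sG$ be the set of
smooth metrics for which every $\IZ_2$-harmonic spinor, on every open subset of
$X$, has empty branch set. Then $\sG$ is residual in the $C^\infty_{\rm loc}$
topology. If $X=M$, then $\sG\cap\sM$ is residual in $\sM$ and $\sG\cap\sM^+$
is residual in $\sM^+$.

The same is true for $n=4$ if a closed embedded surface $V$ is fixed and, in
the definition of $\sG$, only spinors with $\sB\subset V$ are considered.
\end{theoremB}

\begin{theoremC}
Let $g\in\sG$ be a metric on $M$. If $n\ge5$, the set $V$ may depend on $g$ in
any way. Let $W$ be a thin tubular neighborhood of a connected, relatively
compact open subset of $V^2$. Then every nonzero harmonic spinor $\psi$ on
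$W\setminus V$ satisfies
\begin{equation}\label{eq:lower}
 \liminf_{s\to0}\ \frac1s\int_{W\cap\{r<s\}}|\psi|^2>0 .
\end{equation}
Thus~\eqref{eq:wish} fails for every nonzero Witten spinor, near every point
of $V^2$.

If $g\in\sG\cap\sM$, then Theorem A applies with no assumption on the sign of
$R$. For a nonzero spinor given by that theorem, and any nonincreasing
$w:(0,\infty)\to(0,\infty)$,
\[
 \int_Ww(r)|\psi|^2<\infty\quad\Longleftrightarrow\quad
 \int_0^1w(r)\,dr<\infty .
\]
\end{theoremC}

Nor can Witten's formula be recovered as a limit over more and more complicated
sets. For $g\in\sM^+$ and an end $M_l$, put
\[
 \sE_l(g)=\inf\int_{M\setminus V}|\nabla\Psi|^2+\frac R4|\Psi|^2 .
\]
Here $V$ ranges over \emph{all} compact sets with spin complement, the spin
structure is arbitrary, and $\Psi\in\psi_0+H^1_\rho(M\setminus V)$, where near
infinity $\psi_0$ has length $1$ on $M_l$ and vanishes on the other ends. On a
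spin manifold this infimum is $\frac{c(n)}4\mass(M_l,g)$.

\begin{theoremD}
Let $M$ be nonspin of dimension $n\ge5$. For all $g$ in an open dense subset of
$\sM^+$, and for every end,
\[
 \sE_l(g)>\frac{c(n)}4\mass(M_l,g).
\]
\end{theoremD}

Some metrics do lie outside $\sG$. For $k$ even, the blow-up of $\IC^k$ at the
origin is nonspin and carries the scalar-flat Burns--Simanca
metric~\cite{Sim}. By~\cite{Hi}, a square root of
$dz_1\wedge\dots\wedge dz_k$ is a harmonic spinor off the exceptional divisor,
and it vanishes to order $\frac{k-1}2$ along that divisor. We leave open the
case in which $n=4$ and $V$ depends on the metric.

The expansion in Theorem A(1) is of a kind familiar from the theory of edge
operators~\cite{Maz,Tak1,Do,BeW}, and we include a short proof. The main new
result is Theorem B. The closest earlier work is the deformation theory of
Takahashi~\cite{Tak1,Tak2} and Parker~\cite{Pa}, which concerns nondegenerate
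spinors on closed manifolds of dimensions three and four. There, motions of the
branch set offset the infinite dimensional cokernel of $D$. Bera and
Walpuski~\cite[Example 4.44]{BeW} describe the underlying condition on the
residue in all dimensions, and our identity~\eqref{eq:iso} is their isotropy
property. In contrast with Theorem B, nondegenerate $\IZ_2$-harmonic $1$-forms
persist under perturbation of the metric in every dimension~\cite{Do}.
Theorem B is closer in spirit to the generic absence of local CR
functions~\cite{JT}.

To handle arbitrary branch sets, we show that $\sB$ is a $C^{1,\alpha}$
submanifold near a dense set of its points. Li, Parise and Zhang~\cite{LPZ}
prove smoothness near points of frequency $\frac12$, building
on~\cite{Si1,KW}. The example above shows that such points need not exist, so
we give a separate argument. It uses the basic estimates of~\cite{Tau,LPZ} and
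the general scheme of excess decay from~\cite{Si1}.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} contains the estimates near $V$ and the facts about
$\IZ_2$-harmonic spinors that we quote. In Section~\ref{sec:flat} we prove a
Liouville theorem on flat space and exhibit perturbations of the metric that no
motion of the branch set can absorb. This is where $n\ge5$ enters. In
Section~\ref{sec:reg} we show that a nonempty branch set contains a regular
point. In Section~\ref{sec:compare} we show that, near such a point, a fixed
number of values of the solution determines the perturbation to high accuracy.
Section~\ref{sec:main} turns this into Theorem B by counting, and contains the
proofs of the other theorems.

\section{Preliminary estimates}\label{sec:prelim}

In a chart we always use the orthonormal frame given by the columns of
$g^{-1/2}$. Spinors then take values in a fixed Hermitian Clifford module
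$\IS$, and $D_g=\sum A^j(g)\p_j+B(g,\p g)$ with $A^j$ and $B$ smooth. The flat
operator is $D_0$. We write $x=(y,z)\in\IR^{n-2}\times\IC$ and
$z=re^{i\theta}$, and we call a function \emph{odd} if it changes sign under
$\theta\mapsto\theta+2\pi$. An odd function $v$ has Fourier coefficients
$v_k(y,r)$, $k\in\frac12+\IZ$.

We write $u\in H^1_V(\Omega)$ if, for every $\zeta\in C_0^\infty(\Omega)$, the
spinor $\zeta u$ is an $H^1$-limit of smooth spinors compactly supported in
$\Omega\setminus V$. By the Lichnerowicz formula, this says that $\zeta u$ is
in the minimal domain of $D$.

\subsection{Estimates near the codimension two stratum}

Let $W$ be as in Theorem C. In Fermi coordinates, spinors on $W\setminus V$
are odd. The angular estimate of~\cite[\S3.2]{DS} and the Lichnerowicz formula
give, for compactly supported $u\in H^1_V(W)$,
\begin{equation}\label{eq:hardy}
 \|Du\|^2\ge\tfrac14\|u/r\|^2-C\|u/r^{1/2}\|^2 .
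\end{equation}

\begin{lemma}\label{lem:exp}
If $u\in H^1_V(W)$ and $D^2u=0$, then $Du$ has the expansion in Theorem A(1).
\end{lemma}

\begin{proof}
The vector fields $\p_{y_i}$, $\p_\theta$, $r\p_r$ are smooth and tangent to
$V$. Let $Z$ stand for any product of them. Their flows locally preserve
$H^1_V$, and their commutators with $D^2$ are second order operators with
smooth coefficients. Difference quotients and G\aa rding's inequality
therefore show, inductively, that every $Zu$ is in $H^1_V$.
By~\eqref{eq:hardy}, every $Zu$ is square integrable up to $r=0$ for the
measure $dy\,d\theta\,dr/r$. Sobolev's inequality in the variables
$(y,\theta,\ln r)$ shows that every $Zu$ is bounded near each point of
$V\cap W$.

The equation now reads $((r\p_r)^2+\p_\theta^2)u=G$, with $ZG=O(r)$ for all
$Z$. On the modes $|k|\ge\frac32$, the Green's function
$-e^{-|k||t-t'|}/2|k|$ in the variable $t=\ln r$ shows that the bounded solution
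is $O(r)$. On the modes $k=\pm\frac12$, integration from $r=0$ shows that it is
a multiple of $r^{1/2}$ plus $O(r)$. The bounds on $\theta$-derivatives allow
us to sum. Hence $u=z^{1/2}a_0(y)+\bar z^{1/2}b_0(y)+u'$, with $a_0,b_0$ smooth
and $Zu'=O(r)$ for all $Z$. Now apply $D$.
\end{proof}

The next lemma weakens the hypothesis of the criterion in~\cite[\S6.3]{DS},
using the same weight.

\begin{lemma}\label{lem:crit}
Let $D\psi=0$ on $W\setminus V$ and put
$I(s)=s^{-1}\int_{W\cap\{r<s\}}|\psi|^2$. If $\liminf_{s\to0}I(s)=0$, then
$\psi\in H^1_V(W)$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_0^\infty(W)$ and $0<\e<\delta$. Let $\gamma_\e(r)$ rise linearly
from $0$ at $r=\e/2$ to $1$ at $r=\e$, and put
$w=\zeta\gamma_\e\min\{1,(r/\delta)^{1/2}\}$. Then $|D(w\psi)|=|dw||\psi|$. We
have $|dw|^2\le w^2/4r^2+C/\delta$ for $\e<r<\delta$, and
$|dw|^2\le C/\e\delta$ for $r<\e$. Also $w^2/r\le C/\delta$.
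So~\eqref{eq:hardy} gives
\[
 \int_{r>\delta}\Big(\frac1{4r^2}-\frac Cr\Big)\zeta^2|\psi|^2
 \le\int|d\zeta|^2|\psi|^2+CI(\delta)+\frac C\delta I(\e).
\]
Let $\e$ and then $\delta$ tend to $0$ along a sequence on which $I\to0$. We
get $\zeta\psi/r\in L^2$. Hence $\gamma_\e\zeta\psi\to\zeta\psi$ in the graph
norm of $D$.
\end{proof}

\subsection{Estimates near the other strata}

\begin{lemma}\label{lem:higher}
If $u\in H^1_V$ and $D^2u=0$ near $x_0\in V^{k_b}$, $b>2$, then $Du$ satisfies
the estimate in Theorem A(2) near $x_0$.
\end{lemma}

\begin{proof}
By transversality~\cite[\S2.2]{DS}, there are coordinates at $x_0$ in which the
degeneracy locus of the vector fields is the product of $\IR^{n-k_b}$ and the
cone of noninjective $b\times(b-1)$ matrices. Suppose first that no local
component of its top stratum belongs to $V^2$. Then $V$ has codimension at
least $6$ near $x_0$, so its complement in a ball is simply connected and it
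has zero capacity. The spin structure and the equation extend across $V$, and
$u$ is smooth.

Otherwise, choose a solid torus in $M\setminus V$ fibered by circles linking
such a component. Dilating and translating it, we get a torus in $B_s(x)$ for
all small $s$ and all $x\in V^{k_b}$ near $x_0$. Since $u$ changes sign along
the circles, $\int|u|^2\le Cs^2\int|\nabla u|^2$ on this torus. The Poincar\'e
inequality for $|u|$ extends the estimate to $B_s(x)$.

Testing the equation against $\zeta u$ shows that
$\Delta|u|^2\ge2|\nabla u|^2-C|u|^2$ across $V$, in the sense of
distributions. Put $\mu(s)=\sup_{B_s(x)}|u|^2$. On $B_{2s}(x)$ the function
$\mu(2s)-|u|^2+C\mu(2s)(4s^2-\dist(x,\cdot)^2)$ is nonnegative, and its
Laplacian is at most $-2|\nabla u|^2$. The mean value inequality and the lower
bound for the Green's function give
\[
 \mu(s/2)\le Cs^{2-n}\int_{B_s(x)}|\nabla u|^2
 \le C'\big(\mu(2s)-\mu(s/2)+s^2\mu(2s)\big).
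\]
Iterating, we find $\beta>0$ with $\mu(s)\le Cs^{4\beta}$ and
$\int_{B_s(x)}|\nabla u|^2\le Cs^{n-2+4\beta}$. Near $x_0$, the set
$\{r_b<s/2\}$ is covered by $Cs^{k_b-n}$ of these balls. So the integral of
$|Du|^2$ over it is $O(s^{k_b-2+4\beta})$, and we sum over dyadic $s$.
\end{proof}

\subsection{$\IZ_2$-harmonic spinors}\label{ssec:Z2}

A harmonic spinor in $H^1_V(\Omega)$, extended by zero, is a $\IZ_2$-harmonic
spinor on $\Omega$. We quote two facts about a nonzero $\IZ_2$-harmonic spinor
$\psi$ on a connected domain from~\cite[\S\S2.3--2.5]{LPZ}; see
also~\cite{Tau}. Constants and admissible radii depend only on the local
geometry.
\begin{enumerate}
\item[(F1)] $\psi$ is locally H\"older continuous with a uniform exponent, and
 its H\"older norm is controlled by its $H^1$-norm on a larger ball. It
 vanishes on $\sB$.
\item[(F2)] Put $H(p,s)=\int_{\p B_s(p)}|\psi|^2$ and
 $N(p,s)=sH^{-1}\int_{B_s(p)}(|\nabla\psi|^2+\frac R4|\psi|^2)$. Then $H>0$,
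 $N\ge-Cs^2$, $\frac{d}{ds}\ln(s^{1-n}H)=2N/s+O(s)$, and
 \begin{equation}\label{eq:freq}
  \frac{dN}{ds}\ge\frac{2s}H\int_{\p B_s(p)}
  \Big|\nabla_{\p_s}\psi-\frac Ns\psi\Big|^2-Cs(1+N).
 \end{equation}
\end{enumerate}
In~\cite{LPZ} the center $p$ is a branch point, but the derivation from the
first variation formulas applies to any center. In particular
$e^{Cs^2}(1+N)$ is nondecreasing, the limit $N(p,0)$ exists, and $\psi$
vanishes on no open set.

Off $\sB$, the local lifts of $\psi$ are smooth harmonic spinors. By unique
continuation they are unique up to sign. This has two consequences. First, in
a chart each loop disjoint from $\sB$ has a \emph{monodromy} $\pm1$, and every
ball centered on $\sB$ contains a loop of monodromy $-1$. Otherwise a lift on
the complement of $\sB$ would extend continuously by zero. Second, if
$\sB=\emptyset$, then the domain is spin. Indeed, there is exactly one way to
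glue local spin structures so that chosen local lifts match, and uniqueness
gives the cocycle condition.

\section{The linearized problem on flat space}\label{sec:flat}

In this section we study first order deformations of the simplest branched
spinors, allowing both the metric and the branch set to vary.

Let $c_1,\dots,c_{n-2}$ be Clifford multiplication in the $y$-directions, and
$\sigma_1,\sigma_2$ in the real and imaginary $z$-directions. Let $\IS^\pm$ be
the $\pm1$-eigenspaces of $i\sigma_1\sigma_2$. The $c_i$ preserve them,
$\sigma_1$ exchanges them, and
\begin{equation}\label{eq:D0}
 D_0v=\sum_ic_i\p_{y_i}v+2\sigma_1(\p_{\bar z}v^++\p_zv^-).
\end{equation}
Fix $\nu\in\{\frac12,\frac32,\dots\}$. The nonzero solutions that are
independent of $y$ and homogeneous of degree $\nu$ are
\begin{equation}\label{eq:model}
 m=z^\nu a+\bar z^\nu b,\qquad a\in\IS^+,\quad b\in\IS^-,\quad(a,b)\ne0 .
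\end{equation}
We call these, and their images under ${\rm Spin}(n)$, \emph{models} of order
$\nu$. The \emph{axis} of a model is its zero set.

For $\eta:\IR^{n-2}\to\IC$, write
$\p_\eta m=\eta\,\p_zm+\bar\eta\,\p_{\bar z}m$. Moving the axis by $\eta$
changes $m$ by $-\p_\eta m$ to first order. Fix a nonzero function $\chi\ge0$
in $C_0^\infty((0,1))$, and for real $\phi\in C_0^\infty(\IR^{n-2})$ put
\[
 u_\phi=\phi(y)\,\chi(r)\cos\big((\nu+\tfrac12)\theta\big)\in C_0^\infty(\IR^n).
\]

\begin{proposition}\label{prop:liou}
Let $m$ be as in~\eqref{eq:model}. Let $\eta$ be continuous and of polynomial
growth, and let $v$ be a smooth odd spinor on $\{r>0\}$ such that, for some
$K$,
\[
 D_0v=\tfrac14(\p_{y_1}u_\phi)\,c_1m,\qquad
 |v+\p_\eta m|\le Cr^{\nu-1/4}(1+|x|)^K .
\]
\begin{enumerate}
\item If $n\ge5$, or if $\eta=0$, then $\phi=0$.
\item If $\phi=0$, then $\eta$ is a polynomial, and $Q=r^{-\nu}(v+\p_\eta m)$
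 is a finite sum $\sum Q_k(y,r)e^{ik\theta}$ with polynomial coefficients. If
 these have degree at most $d$, then $Q_k=0$ for $|k|>\nu+d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give $\IS$ the real inner product
$(\cdot,\cdot)=\operatorname{Re}\langle\cdot,\cdot\rangle$. Put
$J_i=\sigma_1c_i$ and $J_\xi=\sum\xi_iJ_i$. Then $J_\xi$ is skew-Hermitian,
exchanges $\IS^\pm$, and has square $-|\xi|^2$. The operator
$A=\sum J_i\p_{y_i}$ is symmetric, with $A^2=-\Delta_y$. Consider the real
$2$-plane
\[
 L=\{\zeta a+\bar\zeta b:\zeta\in\IC\},\qquad\ell=a+b\in L .
\]
The number
$\langle J_\xi(\zeta a+\bar\zeta b),\zeta'a+\bar\zeta'b\rangle
=\zeta\zeta'\langle J_\xi a,b\rangle
-\overline{\zeta\zeta'\langle J_\xi a,b\rangle}$ is imaginary, so
\begin{equation}\label{eq:iso}
 J_\xi L\perp L\qquad\text{for all }\xi\in\IR^{n-2}.
\end{equation}
Let $F=r^{1/2}(v^+_{-1/2}+v^-_{1/2})$, a function on the half-space of the
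variables $(y,r)$. By~\eqref{eq:D0},
\begin{equation}\label{eq:half}
 \p_rF=AF-\tfrac18r^{\nu+1/2}\chi(r)\,(\p_{y_1}\phi)\,J_1\ell .
\end{equation}
The function $F$ has polynomial growth and is continuous up to $r=0$. Its
boundary value is $-\frac12(\eta a+\bar\eta b)$ if $\nu=\frac12$, and $0$
otherwise. In both cases $F(y,0)\in L$.

(1) For $\xi\ne0$, the spaces $E_\xi=(L\oplus J_\xi L)^\perp$ are
$J_\xi$-invariant and form a smooth bundle. For a compactly supported smooth
section $e$ of this bundle, put
\[
 Z(y,r)=\int\exp(-|\xi|r)
 \Big(\cos(y\cdot\xi)-\sin(y\cdot\xi)\frac{J_\xi}{|\xi|}\Big)e(\xi)\,d\xi .
\]
Then $\p_rZ=-AZ$, $Z$ decays rapidly, and $Z\perp L$.
Pairing~\eqref{eq:half} with $Z$ and integrating by parts gives
\[
 \iint r^{\nu+1/2}\chi(r)\,(\p_{y_1}\phi)\,(J_1\ell,Z)\,dy\,dr=0 .
\]
Write the Fourier transform of $\p_{y_1}\phi$ as $t_1(\xi)-it_2(\xi)$ with
$t_1,t_2$ real. Since $e$ is arbitrary and $\chi\ge0$, the vector $J_1\ell$ is
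orthogonal to $(t_1-t_2J_\xi/|\xi|)E_\xi$ for every $\xi\ne0$.

Suppose that $\phi\ne0$. On a nonempty open set of $\xi$ we have
$(t_1,t_2)\ne0$, and the last space is all of $E_\xi$. For these $\xi$,
\eqref{eq:iso} gives $J_1\ell\in J_\xi L$, that is, $J_\xi J_1\ell\in L$. By
linearity this holds for all $\xi$. But $\xi\mapsto J_\xi J_1\ell$ is
injective, so $n-2\le\dim L=2$.

If $\eta=0$, then $F(y,0)=0$ and we may take $E_\xi=\IS$ instead. Now
$\phi\ne0$ gives $J_1\ell=0$, which is false.

(2) Now $F$ is harmonic. Its component $F^\perp$ orthogonal to $L$ vanishes at
$r=0$, so by reflection it is a polynomial. By~\eqref{eq:iso}, the component
$F^L$ in $L$ satisfies $\p_rF^L=(AF^\perp)^L$. Thus $F^L(y,r)-F^L(y,0)$ is a
polynomial. So $F^L(y,0)$ has polynomial Laplacian and polynomial growth, and
is a polynomial as well.

Each of the remaining coefficients $v_k^\pm$ is $O(r^{1/4})$ near the axis.
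Since $\Delta v=0$, the function $r^{-|k|}v_k^\pm$ is harmonic on
$\IR^{n-2}\times(\IR^{2|k|+2}\setminus0)$, where $r$ is now the radius in the
second factor. It is $o(r^{-2|k|})$, so the singularity is removable. By the
mean value property it has polynomial growth. Hence it is a polynomial in $y$
and $r^2$, and it vanishes when $|k|$ exceeds the order of growth of $v$ as
$r\to\infty$.

Thus $r^{1/2}v=-r^{1/2}\p_\eta m+r^{\nu+1/2}Q$ has finitely many Fourier
coefficients, all polynomial, and the last term is $O(r^{\nu+1/4})$. The
coefficient of $r^{\nu-1/2}$ shows that $\eta$ is a polynomial, and the higher
powers of $r$ give $Q$. The bound on $|k|$ follows from the previous
paragraph.
\end{proof}

\section{Regular branch points}\label{sec:reg}

We now find a point of the branch set near which a $\IZ_2$-harmonic spinor is
well approximated by models. To compare two-valued spinors, we put
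\[
 v^\sharp=|v|^{1/\nu-2}\,v\otimes v\in\IS\otimes_\IR\IS .
\]
This determines $v$ up to sign, and $v\mapsto v^\sharp$ is an immersion off
$0$. For a model $m$, the function $m^\sharp$ is single-valued and homogeneous
of degree one. Let $\|m^\sharp\|$ be its supremum on the unit ball. Then
$|m^\sharp|$ is $\|m^\sharp\|$ times the distance to the axis, and $m^\sharp$
has Lipschitz constant at most $C\|m^\sharp\|$. A model for a constant metric
$g$ is a spinor of the form $m(g^{1/2}x)$.

\begin{proposition}\label{prop:reg}
Let $\psi$ be a $\IZ_2$-harmonic spinor with $\sB\ne\emptyset$. There are
$p_0\in\sB$, $\nu\in\{\frac12,\frac32,\dots\}$ and
$\alpha=\alpha(n,\nu)\in(0,1)$ with the following property. In any chart at
$p_0$, for $\Lambda$ large, there are models $m_p$ of order $\nu$ for $g(p)$
such that
\begin{equation}\label{eq:reg}
 |\psi^\sharp(x)-m_p^\sharp(x-p)|\le\Lambda|x-p|^{1+\alpha},\qquad
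 \|m_p^\sharp-m_{p'}^\sharp\|\le\Lambda|p-p'|^\alpha
\end{equation}
for all $x\in B_{1/\Lambda}(p_0)$ and $p,p'\in\sB\cap B_{1/\Lambda}(p_0)$.
\end{proposition}

For $p\in\sB$, we call $\psi$ \emph{$\e$-conical at $(p,s)$} if, in normal
coordinates at $p$, there is a model $m$ with
$|\psi^\sharp-m^\sharp|\le\e s\|m^\sharp\|$ on $B_s$. In that case
$\sB\cap B_s$ lies within $\e s$ of the axis. If $\e$ is small, the monodromy
around the axis is $-1$.

\subsection{Points of nearly minimal frequency}

\begin{lemma}\label{lem:flat}
If $\sB\ne\emptyset$, there is $\nu\in\{\frac12,\frac32,\dots\}$ with the
following property. For every $\e>0$ there are $p_0\in\sB$ and $s_0>0$ such
that $\psi$ is $\e$-conical at $(p,s)$ whenever $p\in\sB\cap B_{s_0}(p_0)$ and
$s\le s_0$.
\end{lemma}

\begin{proof}
Restrict $\psi$ to a small ball meeting $\sB$, and let
$\nu=\inf_{\sB}N(\cdot,0)$. By (F1) and (F2), $\nu$ is at least the H\"older
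exponent, so $\nu>0$. Choose $x_j\in\sB$ with $N(x_j,0)\to\nu$. By
monotonicity and the continuity of $N(\cdot,s)$, there are $t_j\to0$ such that
$N(p,s)\to\nu$ uniformly for $p\in\sB\cap B_{t_j}(x_j)$ and $s\le t_j$. We work
in normal coordinates at $x_j$, and call $(p,s)$ \emph{admissible} if
$p\in\sB\cap B_{t_j/2}(x_j)$ and $s\le t_j/j$.

\emph{Step 1: Limits.} Take an admissible pair for each $j$, rescale its ball
to the unit ball, and normalize $\psi$ so that $H(0,1)=1$. By (F1) and (F2), a
subsequence converges locally uniformly to some $\psi_\infty\ne0$. We may
assume that the branch sets converge locally to a closed set $\sB_\infty\ni0$.
Let $P$ be its linear span. Off $P$ the convergence is smooth, up to sign, and
$D_0\psi_\infty=0$.

Integrating~\eqref{eq:freq}, we see that $|\psi_\infty|$ is homogeneous of
degree $\nu$ about each point of $\sB_\infty$, and that the same is true of
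$\psi_\infty$ off $P$. Both are therefore invariant under translation along
$P$. Since $\nu>0$ and $\psi_\infty\ne0$, we have $P\ne\IR^n$. Nor is $P$ a
hyperplane, because a harmonic spinor that depends on one variable is locally
constant. So $\dim P\le n-2$. If equality holds, then by~\eqref{eq:D0}
$\psi_\infty$ has the form~\eqref{eq:model} after a rotation, for the real
number $\nu$.

Consequently, for large $j$, each admissible pair has an $(n-2)$-plane through
$p$ such that $\sB\cap B_s(p)$ lies within $s/1000$ of it. We call the pair
\emph{linked} if the monodromy around some such plane, at distance $s/2$, is
$-1$.

\emph{Step 2: For large $j$, there is a linked pair with
$p\in B_{t_j/4}(x_j)$.} Suppose not, and let $d=\dist(\cdot,\sB)$. If
$(p,100s)$ is admissible and not linked, then every loop in $B_{50s}(p)$ on
which $d\ge s/3$ has monodromy $1$. Indeed, after a small perturbation it can
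be pushed to distance at least $s/5$ from the plane without meeting $\sB$.

Take $\sigma\ll t_j/j$ and a loop of monodromy $-1$ in $B_\sigma(x_j)$. Let
$s\le\sigma$ be the minimum of $d$ on it. We claim that there is a loop of
monodromy $-1$, within $25s$ of the given one, on which $d\ge2s$.

Cut the loop at points $q_i$ into arcs of diameter at most $s$. If
$d(q_i)\ge5s$, put $q_i'=q_i$. Otherwise take a nearest point $p_i\in\sB$ and a
plane $P_i$ for $(p_i,100s)$, and obtain $q_i'$ by moving $q_i$ a distance $6s$
straight away from $P_i$. On this segment $d\ge s/3$, and in all cases
$d(q_i')\ge5s$. If neither endpoint of an arc has moved, keep the arc. If, say,
$q_i$ has moved, push $q_i'$ and $q_{i+1}'$ straight away from $P_i$ until they
are at distance at least $3s$ from it. Then join them in $B_{15s}(p_i)$,
staying at distance at least $3s$ from $P_i$. This gives a path from $q_i'$ to
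$q_{i+1}'$ on which $d\ge2s$. Together with the old arc and the two segments,
it forms a loop in $B_{50s}(p_i)$ with $d\ge s/3$, whose monodromy is $1$. The
claim follows.

Repeat the construction, doubling $s$ each time, until $\sigma\le s<2\sigma$.
The final loop has monodromy $-1$, lies in $B_{50s}(x_j)$, and satisfies
$d\ge s$. So $(x_j,100s)$ is linked, a contradiction.

\emph{Step 3: Propagation.} At a linked pair, every normal disk of radius $s/2$
centered on the plane within $s/2$ of $p$ meets $\sB$. Along a sequence of
linked pairs we therefore have $\dim P=n-2$ in Step 1, and $\psi_\infty$ has
monodromy $-1$ around $P$. Hence $\nu\in\frac12+\IZ$ and $\psi_\infty$ is a
model. So for large $j$, $\psi$ is $\e$-conical at every linked pair.

Conversely, let $\e$ be small and let $\psi$ be $\e$-conical at $(p,s)$. Then
every admissible $(p',s')$ with $p'\in B_{s/3}(p)$ and $s/9\le s'\le s/3$ is
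linked. Starting from the pair in Step 2, the lemma follows by induction on the
scale.
\end{proof}

\subsection{Improvement of the approximation}

\begin{lemma}\label{lem:decay}
There are $T\ge4$ and $\e_0>0$, depending only on $n$ and $\nu$, such that the
following holds for $\e\le\e_0$. Suppose that $\|g-I\|_{C^2(B_{3T})}\le\e^2$ in
normal coordinates at $0\in\sB$, and that $\psi$ is $\e$-conical at $(p,s)$ for
all $p\in\sB\cap B_T$ and $s\le T$. Then $\psi$ is $\frac\e2$-conical at
$(0,1)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $T_j\to\infty$ and
$\e_j\le T_j^{-4}$. We often omit the index. Normal coordinates and frames at
different centers agree, up to a rigid motion, with relative error
$O(T^2\e^2)$. So for $p\in\sB\cap B_T$ and $s\le T/2$ there are models with
\[
 |\psi^\sharp(x)-m_{p,s}^\sharp(x-p)|\le C\e s\|m_{p,s}^\sharp\|
 \quad\text{on }B_s(p).
\]
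If $p'\in\sB\cap B_{s/2}(p)$, then $p'-p$ is within $C\e s$ of the axis of
$m_{p,s}$. Comparing the two approximations on $B_{s'}(p')$ gives
\begin{equation}\label{eq:step}
 \|m_{p',s'}^\sharp-m_{p,s}^\sharp\|\le C\e\|m_{p,s}^\sharp\|
 \qquad\text{for }s/4\le s'\le s/2 .
\end{equation}
Rotate and normalize so that $m_j=m_{0,1}$ has axis $\{z=0\}$ and
$\|m_j^\sharp\|=1$. We may assume that $m_j\to m$. One passes from $(0,1)$ to
$(p,s)$ in $k\le C(1+\ln(1+|p|)+|\ln s|)$ steps of type~\eqref{eq:step}, and
$(1+C\e)^k-1\le C\e k\,e^{C\e k}$. Taking $s=2|x-p|$, we obtain
\begin{equation}\label{eq:chain}
 |\psi^\sharp(x)-m_j^\sharp(x-p)|
 \le C\e(1+|p|)^{1/4}\big(|x-p|^{3/4}+|x-p|^{5/4}\big)
\end{equation}
for $p\in\sB$ and $|p|,|x|\le T/20$.

For $|y|\le T/30$, the case $p=0$ shows that the circle $\{y\}\times\{|z|=1\}$
has monodromy $-1$. So we can choose $(y,f_j(y))\in\sB$ with $|f_j(y)|<1$ and
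$f_j(0)=0$. Taking $x\in\sB$ in~\eqref{eq:chain} gives
$|f_j|\le C\e(1+|y|)^{5/4}$, and
$|f_j(y)-f_j(y')|\le C\e(|y-y'|+\e)^{3/4}$ on compact sets. Along a
subsequence, $f_j/\e_j$ converges locally uniformly to a continuous $\eta$ with
$\eta(0)=0$ and $|\eta|\le C(1+|y|)^{5/4}$.

With the appropriate choice of sign, $v_j=(\psi_j-m_j)/\e_j$ is bounded on
compact subsets of $\{r>0\}$, and $D_{g_j}v_j=O(\e_j)$ there. So a subsequence
converges to a solution of $D_0v=0$. Taking $p=(y,f_j(y))$
in~\eqref{eq:chain} gives
\[
 |v+\p_\eta m|\le Cr^\nu(1+|y|)^{1/4}(r^{-1/4}+r^{1/4}).
\]
By Proposition~\ref{prop:liou}(2), $\eta$ is linear and
$v=-\p_\eta m+r^\nu Q(\theta)$.

Consider the infinitesimal rotation $K(y,z)=(-\eta^*z,\eta y)$. Its spin lift
changes $m$ by the harmonic spinor $\Omega m-\p_\eta m$, where $\Omega$ is a
constant matrix. The difference between $v$ and this spinor is harmonic,
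independent of $y$ and homogeneous of degree $\nu$. So it equals
$z^\nu a'+\bar z^\nu b'$ with $a'\in\IS^+$, $b'\in\IS^-$. Let $m_j'$ be the
model obtained by rotating $m_j+\e_j(z^\nu a'+\bar z^\nu b')$ by $\exp(\e_jK)$.

For fixed $\sigma>0$, we have $\psi_j^\sharp-m_j'^\sharp=o(\e_j)$ on
$B_1\cap\{r\ge\sigma\}$. On $B_1\cap\{r\le\sigma\}$, both $\psi_j^\sharp$ and
$m_j'^\sharp$ are within $(C\sigma^{3/4}+o(1))\e_j$ of
$m_j^\sharp(y,z-\e_j\eta(y))$. For $\psi_j^\sharp$ this follows
from~\eqref{eq:chain}, and for $m_j'^\sharp$ from its definition and the
Lipschitz bound. Thus $\psi_j$ is $o(\e_j)$-conical at $(0,1)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Apply Lemma~\ref{lem:flat} with $\e=\e_0$, and take $s_1\ll s_0$. In normal
coordinates rescaled from radius $s$, the metric is $O(s^2)$-close to $I$. So
we may iterate Lemma~\ref{lem:decay}. The result is that $\psi$ is
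$2^{-k}\e_0$-conical at $(p,s)$ for $p\in\sB\cap B_{s_0/2}(p_0)$ and
$s\le T^{-k}s_1$. Thus it is $Cs^\alpha$-conical, where $T^\alpha=2$.

By~\eqref{eq:step}, the $m_{p,s}^\sharp$ converge as $s\to0$, at the rate
$s^\alpha$, to a nonzero $m_p^\sharp$. This gives the first inequality
in~\eqref{eq:reg} in normal coordinates at $p$. Passing to a fixed chart adds
an error $O(|x-p|^2)$. The second inequality follows by comparing the
approximations at $p$ and $p'$ on a ball of radius comparable to $|p-p'|$, as
in~\eqref{eq:step}.
\end{proof}

\section{Comparison of two branched spinors}\label{sec:compare}

In this section we compare solutions for two metrics near regular branch
points. The perturbations used later are smaller than any fixed power of their
length scale, so the estimates must be linear in the difference of the
solutions. We fix $\nu$, $\alpha$ and $\Lambda$, and put
$\hat B_s=\{(y,r,\theta):r\ge0,\ |y|^2+r^2\le s^2\}$.

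\begin{definition}\label{def:conf}
A \emph{configuration} $\Xi=(g,f,U)$ with bound $\Lambda$ consists of
\begin{enumerate}
\item a smooth metric $g\ge\Lambda^{-1}I$ on $B_3$ with
 $\|g\|_{C^2}\le\Lambda$;
\item a function $f:\{|y|\le1\}\to\IC$ with $|f|\le1$ and
 $\|\nabla f\|_{C^\alpha}\le\Lambda$;
\item a continuous odd function $U:\hat B_1\to\IS$ with
 $\Lambda^{-1}\le|U|\le\Lambda$ and
 $|U(y,r,\theta)-U(y',0,\theta)|\le\Lambda(|y-y'|+r)^\alpha$,
\end{enumerate}
such that $\psi(y,f(y)+re^{i\theta})=r^\nu U(y,r,\theta)$ solves $D_g\psi=0$
for $r>0$. It is \emph{$\delta$-flat} if
$\|g-I\|_{C^2}+\|f\|_{C^{1,\alpha}}\le\delta$. It is
\emph{$\lambda$-centered} if
$|g(0)-I|+\lambda^{-1}|f(0)|+|\nabla f(0)|\le\Lambda\lambda^\alpha$.
\end{definition}

The rescaling of $\Xi$ is $\Xi^s=(g(sx),s^{-1}f(sy),U(sy,sr,\theta))$. If $\Xi$
is $\lambda$-centered and $s\ge\lambda$ is small, then $\Xi^s$ is a
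$Cs^\alpha$-flat configuration.

The spinor $\tilde\psi=r^\nu U$ solves an elliptic system
$\bA\nabla\tilde\psi+\bB\tilde\psi=0$ with $C^\alpha$ coefficients; in this
section $\nabla$ is the coordinate gradient. The system is obtained from $D_g$
by evaluating the coefficients at $(y,z+f(y))$ and replacing $\p_{y_i}$ by
$\p_{y_i}-(\p_{y_i}f)\p_z-(\p_{y_i}\bar f)\p_{\bar z}$. For two configurations,
put
\[
 Q=U'-U,\quad\eta=f'-f,\quad w=r^\nu Q,\quad
 e(s)=\sup_{\hat B_s}\big(|Q|+|\nabla\eta|+s^{-1}|\eta|\big).
\]
Then
\begin{equation}\label{eq:diff}
 \bA\nabla w+(\bA'-\bA)\nabla\tilde\psi'+\bB w+(\bB'-\bB)\tilde\psi'=0 .
\end{equation}
At $g=I$, $f=0$, the derivative of the operator in the direction $\eta$,
applied to a model~\eqref{eq:model}, is $-D_0(\p_\eta m)$.

\subsection{A H\"older estimate}

We use Simon's method of proving Schauder estimates by scaling~\cite{Si2}.

\begin{lemma}\label{lem:schauder}
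There are $\delta,C>0$ such that any two $\delta$-flat configurations satisfy
\[
 |Q(y,r,\theta)-Q(y',0,\theta)|+|\nabla\eta(y)-\nabla\eta(y')|
 \le C\kappa\,(|y-y'|+r)^\alpha
\]
on $\hat B_{1/4}$, where $\kappa=e(1)+\|g'-g\|_{C^1}$.
\end{lemma}

\begin{proof}
Let $\omega(y',s)$ be the supremum of the left side over
$|y-y'|^2+r^2\le s^2$, and let
\[
 K=\sup_{0<s\le1-|y'|}\Big(\frac{1-|y'|}s\Big)^\alpha\omega(y',s).
\]
This is finite by Definition~\ref{def:conf}, and we must show that
$K\le C\kappa$. If not, there is a sequence with $\delta_j\to0$ and
$K_j/\kappa_j\to\infty$. Choose $(y_j,s_j)$ at which at least half of the
supremum is attained, and put $\omega_j=\omega(y_j,s_j)$. Since
$\omega_j\le2\kappa_j$, we have $s_j/(1-|y_j|)\to0$. Also
$\kappa_js_j^\alpha=o(\omega_j)$. Define
\begin{align*}
 Q_j&=\frac{Q(y_j+s_jy,s_jr,\theta)-Q(y_j,0,\theta)}{\omega_j},\\
 \eta_j&=\frac{\eta(y_j+s_jy)-\eta(y_j)-s_j\nabla\eta(y_j)y}{s_j\omega_j}.
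\end{align*}
On each fixed ball, for large $j$,
\begin{equation}\label{eq:equi}
 |Q_j(y,r,\theta)-Q_j(y',0,\theta)|+|\nabla\eta_j(y)-\nabla\eta_j(y')|
 \le4(|y-y'|+r)^\alpha .
\end{equation}

Let $\bA_0,\bA_0'$ be the coefficients at $(y_j,0)$, and put
$\psi^0=r^\nu U(y_j,0,\theta)$, $\psi'^0=r^\nu U'(y_j,0,\theta)$ and
$w^0=\psi'^0-\psi^0$. Blowing up each configuration at $(y_j,0)$ shows that
$\bA_0\nabla\psi^0=\bA_0'\nabla\psi'^0=0$. Hence
$\bA_0\nabla w^0+(\bA_0'-\bA_0)\nabla\psi'^0=0$. Subtract this
from~\eqref{eq:diff}, rescale by $s=s_j$ about $(y_j,0)$, and divide all
spinors by $s^\nu$. We get
\begin{multline*}
 \bA\nabla(w-w^0)+\big((\bA'-\bA)-(\bA_0'-\bA_0)\big)\nabla\tilde\psi'\\
 =-(\bA-\bA_0)\nabla w^0-(\bA_0'-\bA_0)\nabla(\tilde\psi'-\psi'^0)
 -s\bB w-s(\bB'-\bB)\tilde\psi' .
\end{multline*}
On compact subsets of $\{r>0\}$, interior Schauder estimates give
$\nabla w^0=O(\kappa)$ and $\nabla(\tilde\psi'-\psi'^0)=O(s^\alpha)$. Moreover
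$\bA-\bA_0=O(s^\alpha)$, while $\bA'-\bA$, $\bB'-\bB$ and $w$ are $O(\kappa)$.
So the right side is $O(\kappa s^\alpha)=o(\omega_j)$.

The coefficient $\bA$ is a smooth function of $g(y,z+f)$ and $\nabla f$, and
before rescaling $g'(y,z+f')-g(y,z+f)$ has $C^1$-norm $O(\kappa)$. By the mean
value theorem, the coefficient of $\nabla\tilde\psi'$ on the left is therefore
$O(\kappa s^\alpha)$ plus a linear function of $\omega_j\nabla\eta_j$. As
$\delta_j\to0$, this linear function tends to the derivative of $\bA$ with
respect to $\nabla f$ at $g=I$, $f=0$.

Divide by $\omega_j$ and pass to a subsequence. The spinors $\psi'^0$ converge
to a model $m$. Interior $W^{1,p}$ estimates and~\eqref{eq:equi} show that
$Q_j\to Q_\infty$ locally uniformly up to $r=0$, and that
$\eta_j\to\eta_\infty$ in $C^1_{\rm loc}$. The limit satisfies
$D_0(r^\nu Q_\infty-\p_{\eta_\infty}m)=0$. By
Proposition~\ref{prop:liou}(2), $Q_\infty$ and $\nabla\eta_\infty$ are
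polynomial in $(y,r)$. They are bounded by $C|x|^\alpha$, so they vanish. But
$\sup_{\hat B_1}(|Q_j|+|\nabla\eta_j|)=1$, a contradiction.
\end{proof}

\subsection{Recovering the perturbation from finitely many values}

Fix an integer $d\ge1$. Let $\sP_d$ be the space of pairs $(Q,\eta)$ in which
$\eta$ is a polynomial of degree at most $d+1$ and
$Q=\sum_{|k|\le\nu+d}Q_k(y,r)e^{ik\theta}$, with polynomials $Q_k$ of degree at
most $d$. It is finite dimensional, so there is a finite subset of $\hat B_1$
on which evaluation is injective on $\sP_d$. Let $\Pi_\lambda(\Xi)\in\IR^q$ be
the list of values on this subset of the functions $U$ and $f$ of
$\Xi^\lambda$. It is bounded on $\lambda$-centered configurations, uniformly in
$\lambda$. The number $q$ depends only on $n$, $\nu$ and $d$.

\begin{proposition}\label{prop:recover}
Let $\sK$ be a finite dimensional normed space of real functions in
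$C_0^\infty(\{|y|<1\})$. There are $C,\lambda_0>0$ with the following property.
Let $\lambda<\lambda_0$, and let $\Xi,\Xi'$ be $\lambda$-centered configurations
with
\[
 g'-g=u_\phi(x/\lambda)\,dy_1^2,\qquad\phi\in\sK .
\]
Assume that $n\ge5$ or that $f'=f$. Then
\[
 \|\phi\|\le C\big(|\Pi_\lambda(\Xi')-\Pi_\lambda(\Xi)|+\lambda^{d+1/2}\big).
\]
\end{proposition}

\begin{proof}
We first compute the effect of the perturbation. The Dirac operator of the
metric $I+u\,dy_1^2$ is obtained from $D_0$ by replacing $\p_{y_1}$ by
$(1+u)^{-1/2}\p_{y_1}$, and each other coordinate derivative $\p_j$ by
$\p_j+\frac14\p_j\ln(1+u)$. Its derivative at $u=0$, applied to a
model~\eqref{eq:model}, is thus
\begin{equation}\label{eq:var}
 \tfrac14D_0(um)-\tfrac14(\p_{y_1}u)\,c_1m .
\end{equation}

Put $\gamma=d+\frac12$. Suppose that the estimate fails with $C=j$ along a
sequence with $\lambda_j\to0$. Let
\[
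 K_j=\max\Big\{\lambda_j^{-\gamma}\|\phi_j\|,\
 \max_{\lambda_j\le s\le1}s^{-\gamma}e(s)\Big\}\ge j .
\]
Let $s_j$ be a scale at which the maximum is attained, with $s_j=\lambda_j$ if
it is attained by the first entry. Since $e(s)$ is uniformly bounded for
$s\ge\lambda_j$, we have $s_j\to0$. After passing to a subsequence, either
$s_j/\lambda_j\to\infty$ or this ratio is bounded. In the second case we reset
$s_j=\lambda_j$.

Rescale both configurations by $s_j$, and divide $Q$, $\eta$ and $\phi$ by
$\kappa_j=K_js_j^\gamma$. The rescaled metrics differ in $C^1$ by at most
$C\|\phi_j\|s_j/\lambda_j\le C\kappa_j(\lambda_j/s_j)^{\gamma-1}$. For each fixed
$T$, Lemma~\ref{lem:schauder} applies at the scale $Ts_j$ when $j$ is large.
Together with interior estimates for~\eqref{eq:diff}, it gives a subsequence
along which the normalized $(Q,\eta,\nabla\eta)$ converge locally uniformly up
to $r=0$. The rescaled $\tilde\psi'$ converge to a model $m$, in
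$C^1_{\rm loc}$ off the axis. The limit satisfies
\begin{equation}\label{eq:growth}
 \sup_{\hat B_T}\big(|Q|+|\nabla\eta|+T^{-1}|\eta|\big)\le T^\gamma
\end{equation}
for all $T>0$ in the first case, and for all $T\ge1$ in the second. The first
two derivatives of the rescaled metrics tend to $0$. So evaluating the
coefficients at $z+f'$ rather than $z+f$ contributes only $o(\kappa_j)$
to~\eqref{eq:diff}.

In the first case the perturbation of the metric disappears in the limit,
because $\gamma>1$. Hence $D_0(r^\nu Q-\p_\eta m)=0$, and $Q,\eta$ are
polynomial by Proposition~\ref{prop:liou}(2). Since $\gamma$ is not an integer,
\eqref{eq:growth} forces them to vanish. But equality holds
in~\eqref{eq:growth} for $T=1$.

In the second case we may assume that $\phi_j/\kappa_j\to\phi\in\sK$. By the
definition of $K_j$, the triple $(Q,\eta,\phi)$ is nonzero.
By~\eqref{eq:var}, the limit of~\eqref{eq:diff} is
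\[
 D_0\big(r^\nu Q-\p_\eta m+\tfrac14u_\phi m\big)
 =\tfrac14(\p_{y_1}u_\phi)\,c_1m .
\]
Proposition~\ref{prop:liou} gives $\phi=0$ and then, with~\eqref{eq:growth},
$(Q,\eta)\in\sP_d$. Finally,
$|\Pi_{\lambda_j}(\Xi_j')-\Pi_{\lambda_j}(\Xi_j)|\le\|\phi_j\|/j\le\kappa_j/j$.
So $(Q,\eta)$ vanishes on the chosen finite set, and hence everywhere. This is
again a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem A}

If $R\ge0$, the Lichnerowicz formula shows that an element of the kernel of $D$
on $H^1_\rho$ is parallel, hence zero. For existence we use the weighted space
of~\cite[\S8.1]{DS}. Let $\sH\subset H^1_\rho(M\setminus V)$ be the completion
of the compactly supported smooth spinors in the norm
$\|u\|_\sH=\|u\|+\|\rho\nabla u\|$.

On $\IR^n\setminus0$ we have $c(x)D_0=-\rho\p_\rho+\Gamma$, where $\rho=|x|$ and
$\Gamma$ is self-adjoint and elliptic on the sphere. Its eigenvalues are the
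degrees $0,1,\dots$ and $1-n,-n,\dots$ of the homogeneous harmonic spinors. As
$\rho\p_\rho+\frac n2$ is skew-adjoint and commutes with $\Gamma$,
\[
 \|\rho D_0u\|^2=\|(\rho\p_\rho+\tfrac n2)u\|^2+\|(\Gamma+\tfrac n2)u\|^2
 \ge c\|u\|_\sH^2 .
\]
The inequality persists for $D_g$ on spinors supported far out on the ends.
With the Lichnerowicz formula on the rest of $M$, it gives
$\|u\|_\sH\le C(\|\rho Du\|+\|u\|_{L^2(K)})$ for a compact set $K\subset M$.
The restriction $\sH\to L^2(K)$ is compact~\cite[\S4.1]{DS} and $D$ is
injective, so the last term can be dropped.

Since $\tau>\frac{n-2}2$, we have $D\psi_0\in L^2$. The Lax--Milgram lemma
gives $u\in\sH$ with $D(\rho^2Du)=-D\psi_0$. Put $\psi=\psi_0+\rho^2Du$. Then
$D\psi=0$ and $(\psi-\psi_0)/\rho\in L^2$. Interior estimates on dyadic annuli
give $\nabla(\psi-\psi_0)\in L^2$ on the ends.

Near $V$ we have $\psi=Du$, with $u\in H^1_V$ and $D^2u=0$. The spinors
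of~\cite{DS} have the same form near $V$, by~\cite[\S9.2]{DS}. So
Lemmas~\ref{lem:exp} and~\ref{lem:higher} give (1) and (2). \qed

\subsection{Proof of Theorem B}

\emph{Step 1: A countable decomposition.} Choose countably many oriented charts
of $X$, each defined on a neighborhood of $\overline{B_3}$, whose unit balls
cover $X$. Fix one chart, an order $\nu$, and an integer $\Lambda\ge2$. Let
$\sF$ be the set of metrics with the following properties: in the chart,
$g\ge\Lambda^{-1}I$ and $\|g\|_{C^2(B_3)}\le\Lambda$; and for some
$p_0\in B_1$ there is a $\IZ_2$-harmonic spinor on $B_{1/\Lambda}(p_0)$,
branched at $p_0$, that satisfies~\eqref{eq:reg} with $\|m_{p_0}^\sharp\|=1$.
If $n=4$ we also require $\sB=V$ in this ball.

By Proposition~\ref{prop:reg}, the countably many sets $\sF$ cover the
complement of $\sG$. For $n=4$ we use here that $\sB$ is a surface near $p_0$,
as shown in Step 2, so that $\sB\subset V$ implies local equality. We will
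prove:
\begin{quote}
$(*)$ Every metric can be moved off the closure of $\sF$ by arbitrarily
$C^\infty$-small perturbations supported in $B_3$.
\end{quote}

\emph{Step 2: Finitely many positions for the branch set.} Fix $t>0$ small in
terms of $n$, $\nu$ and $\Lambda$. Given $g\in\sF$, choose an orientation
preserving affine map $\Phi$ with $\Phi(0)=p_0$ and $\Phi^*g(0)=t^2I$, whose
linear part takes $\{z=0\}$ to the axis of $m_{p_0}$. These maps lie in a fixed
compact subset of the affine group. For small $\lambda$, choose a
$\lambda^2$-net $\Phi_1,\dots,\Phi_J$ in that subset, with
$J\le C\lambda^{-n'}$ and $n'=2(n^2+n)$.

If $\Phi_i$ is within $\lambda^2$ of $\Phi$, then $t^{-2}\Phi_i^*g$ is the
metric of a $\lambda$-centered configuration, with a bound $\Lambda'$
independent of $g$ and $\lambda$. To see this, note that the change of chart
and frame preserves~\eqref{eq:reg} up to the constant. The first inequality,
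with $x\in\sB$, shows that $\sB$ lies in a Lipschitz graph $z=f(y)$, tangent at
each $p\in\sB$ to the axis of $m_p$. Every normal disk meets $\sB$ because the
monodromy is $-1$, so $\sB$ is the whole graph. The second inequality bounds
$\nabla f$ in $C^\alpha$. Taking $p=(y,f(y))$ and $x=p+(0,re^{i\theta})$ gives
\[
 U^\sharp(y,r,\theta)=m_p^\sharp(0,e^{i\theta})+O(r^\alpha).
\]
As $t$ is small, the error is small compared with the first term, and the
bounds on $U$ follow. Finally, $|g(0)-I|+|f(0)|\le C\lambda^2$ and
$|\nabla f(0)|\le C\lambda^{2\alpha}$ in the new chart.

Let $\sF_i$ be the set of all metrics $g$ for which $t^{-2}\Phi_i^*g$ belongs
to a $\lambda$-centered configuration with bound $\Lambda'$. If $n=4$, we keep
only the indices $i$ that arise above, and require $f$ to be the function that
describes $V$. By interior estimates and the Arzel\`a--Ascoli theorem, $\sF_i$
is closed. So for every small $\lambda$, the closure of $\sF$ lies in
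$\sF_1\cup\dots\cup\sF_J$.

\emph{Step 3: Counting.} We compare the number of perturbations with the number
of distinguishable solutions, as in entropy arguments for inverse
problems~\cite{Man}. Let a metric $g_0$ and an integer $k\ge0$ be given. Put
$d=k+n'+2$, let $q$ be the corresponding number in Section~\ref{sec:compare},
and choose $\sK$ with
\[
 \dim\sK>qd+n' .
\]
For $\phi_1,\dots,\phi_J$ in the ball of radius $\lambda^{d-1}$ in $\sK$, put
\[
 g=g_0+\sum_{i=1}^Jt^2(\Phi_i)_*\big(u_{\phi_i}(x/\lambda)\,dy_1^2\big).
\]
Then $\|g-g_0\|_{C^k}\le C\lambda^{d-1-k-n'}=C\lambda$.

Fix $i$ and all $\phi_j$ with $j\ne i$. For each $\phi_i$ such that
$g\in\sF_i$, choose a corresponding configuration $\Xi$. The possible values of
$\Pi_\lambda(\Xi)$ are covered by $C\lambda^{-qd}$ cubes of side $\lambda^d$. By
Proposition~\ref{prop:recover}, the $\phi_i$ that lead to one cube form a set
of diameter at most $C\lambda^d$. So the $\phi_i$ with $g\in\sF_i$ occupy a
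fraction at most $C\lambda^{\dim\sK-qd}$ of the ball.

By Fubini's theorem, the fraction of tuples $(\phi_1,\dots,\phi_J)$ with
$g\in\bigcup\sF_i$ is at most $C\lambda^{\dim\sK-qd-n'}$. This is less than $1$
for small $\lambda$. Hence $(*)$ holds, each $\sF$ is nowhere dense, and $\sG$
is residual.

\emph{Step 4: Asymptotically flat metrics.} The perturbations in $(*)$ are
small in $\sM$, so $\sG\cap\sM$ is residual in $\sM$. Now let $g\in\sM^+$.
Choose $h\ge0$ in $C_0^\infty(M)$, positive on $\overline{B_3}$, and solve
$-\Delta v=h$ with $v>0$ in the weighted $C^2$ space of order
$\tau$~\cite[\S9]{LP}. The metrics $(1+\e v)^{4/(n-2)}g$ lie in $\sM^+$, tend
to $g$ as $\e\to0^+$, and have $R>0$ on $\overline{B_3}$. Small perturbations of
them supported in $B_3$ remain in $\sM^+$. By $(*)$, the closure of $\sF$ meets
$\sM^+$ in a nowhere dense set. \qed

\subsection{Proof of Theorem C}

Suppose that~\eqref{eq:lower} fails. By Lemma~\ref{lem:crit}, $\psi$ is a
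$\IZ_2$-harmonic spinor on $W$ with $\sB\subset V$. As $g\in\sG$, we have
$\sB=\emptyset$. So near a point of $V\cap W$, $\psi$ agrees up to sign with a
single-valued smooth harmonic spinor. By unique continuation, the sign is
constant on the connected double cover of the complement of $V$. Since $\psi$
is odd, it vanishes there, and hence on $W\setminus V$. This
proves~\eqref{eq:lower}. A nonzero Witten spinor is nonzero on every $W$,
because $M\setminus V$ is connected.

For nonincreasing $w$, the layer-cake formula and~\eqref{eq:lower} show that
$\int_Ww(r)|\psi|^2=\infty$ whenever $\int_0^1w=\infty$. This applies to
$w=1/(r\ln(1/r))$ near $r=0$, so~\eqref{eq:wish} fails. For the spinors of
Theorem A, the converse follows from $|\psi|\le Cr^{-1/2}$.

Finally, an element of the kernel of $D$ on $H^1_\rho(M\setminus V)$ is a
$\IZ_2$-harmonic spinor on $M$ with $\sB\subset V$, and so with
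$\sB=\emptyset$. If it were nonzero, $M$ would be spin by
Section~\ref{ssec:Z2}. Thus the hypothesis of Theorem A holds. \qed

\subsection{Proof of Theorem D}

Every $\Psi$ in the definition of $\sE_l(g)$ satisfies
\begin{equation}\label{eq:defect}
 \int_{M\setminus V}|\nabla\Psi|^2+\frac R4|\Psi|^2
 =\frac{c(n)}4\mass(M_l,g)+\|D\Psi\|^2 .
\end{equation}
For $\Psi=\psi_0$ this is Witten's boundary computation~\cite{Ba,LP}. By the
Lichnerowicz formula, the difference of the two sides does not change when a
compactly supported spinor is added. It is also continuous on
$\psi_0+H^1_\rho$, which proves~\eqref{eq:defect}.

By Theorem B, it is now enough to show that no $g\in\sG$ is a limit in $\sM^+$
of metrics $g_j$ with $\sE_l(g_j)=\frac{c(n)}4\mass(M_l,g_j)$. Given such a
sequence, choose sets $V_j$ and spinors $\Psi_j$ with $\|D_{g_j}\Psi_j\|\to0$.
The mass is continuous on $\sM$~\cite[\S9]{LP}, so $\|\nabla\Psi_j\|$ is
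bounded by~\eqref{eq:defect}. Let $\chi_l$ be a smooth function that, near
infinity, is $1$ on $M_l$ and $0$ on the other ends. The inequalities of Kato
and Hardy bound $\|(|\Psi_j|-\chi_l)/\rho\|$.

Extended by zero, the two-valued spinors $\pm\Psi_j$ are therefore bounded in
$H^1_{\rm loc}(M)$. By Rellich's theorem for multivalued maps~\cite{DLS}, a
subsequence converges in $L^2_{\rm loc}$ and almost everywhere to a two-valued
spinor $\psi\in H^1_{\rm loc}$. We have $(|\psi|-\chi_l)/\rho\in L^2$ and
$\chi_l/\rho\notin L^2$, so $\psi\ne0$.

We check that $D_g\psi=0$ in a chart. Let $O\subset\IS\setminus0$ be a small
ball. Choose an even Lipschitz map $F:\IS\to\IS$ that is the identity on $O$,
and an even continuous function $\zeta$ supported in $O\cup(-O)$. The
single-valued spinors $F(\Psi_j)$ converge weakly in $H^1_{\rm loc}$ to
$F(\psi)$, and $\zeta(\Psi_j)\to\zeta(\psi)$ boundedly almost everywhere. Since
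$|\zeta(\Psi_j)D_{g_j}F(\Psi_j)|\le C|D_{g_j}\Psi_j|$, we get
$\zeta(\psi)D_gF(\psi)=0$. So $D_g\psi=0$ almost everywhere on $\{\psi\ne0\}$.
On $\{\psi=0\}$ the derivative of $\psi$ vanishes almost everywhere.

Thus $\psi$ is a nonzero $\IZ_2$-harmonic spinor on $(M,g)$. As $M$ is nonspin,
its branch set is nonempty by Section~\ref{ssec:Z2}. Hence $g\notin\sG$. \qed

\end{document}
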